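\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\dfl}{\Rightarrow}
\newcommand{\Kr}{K_{\rightarrow}}
\newcommand{\Kl}{K_{\leftarrow}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\pk}[1]{\lfloor #1\rfloor}

\title{Aspherical presentations\\ and the complexity of finite convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the degree of unsolvability of the problem underlying Squier's
theorem: whether a finitely presented monoid has a finite convergent
presentation. The problem is $\Sigma^0_3$-complete, and it remains so for
presentations that have no critical branching, need no coherence cell, and have
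a linear-time word problem and an at most cubic Dehn function. In the same class
we find monoids that have finite convergent presentations, all of which need
more than any prescribed computable number of steps to reach normal forms. Both
results follow from a rigidity theorem for normal forms, valid over every finite
generating set.
\end{abstract}

\section{Introduction}

A finite convergent presentation of a monoid solves two problems. Its normal
forms decide equality, and the confluence diagrams of its critical branchings
generate all relations among its relations. The second fact is Squier's
coherence theorem~\cite{SOK94}. It extends to a resolution with finitely many
generators in each dimension, both homologically~\cite{Ani86,Kob90} and by
polygraphs~\cite{GM12}. Calk, Goubault, Malbos and Struth~\cite{CGMS22} have
given equational proofs of the coherent confluence lemmas behind this
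construction, with the aim of formalising the computation of cofibrant
replacements by rewriting.

The method starts from a convergent presentation, so its scope depends on which
monoids have a finite one. The choice of generators matters~\cite{KN85}, and a
decidable word problem does not suffice~\cite{Squ87}; see~\cite{ABGMMM} for the
history. A characterisation of these monoids has been sought since Squier's
work, and is still listed as open in~\cite[Open Problem~23]{Kfo26}.

In this article we determine how complicated such a characterisation must be. We
show that the problem loses none of its difficulty when the monoid comes with a
finite resolution and a linear-time algorithm for equality. Our results concern
monoids. We do not obtain them for groups.

\subsection*{Converses of Squier's theorem}

Three lines of earlier work limit the possible converses of Squier's theorem.

The first gives counterexamples. Kobayashi~\cite{Kob95} constructed a finitely
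presented monoid with decidable word problem and no regular convergent
presentation. Cain, Gray and Malheiro~\cite{CGM17} showed that finite derivation
type does not imply finite convergence, even for homogeneous monoids.

The second gives undecidability. Following Sattler-Klein~\cite{Sat97} and Otto
and Sattler-Klein~\cite{OS00}, Katsura, Kobayashi and Otto~\cite{KKO03} proved
that finite convergence is undecidable for monoids with a linear-time word
problem, as are the existence of a regular cross-section and Squier's finiteness
conditions themselves. This is the result closest to ours. We identify the exact
degree of the problem, and we do so on a family in which these finiteness
conditions always hold. The degree turns out to be the one that Boone and
Rogers~\cite{BR66} found for recognising a solvable word problem.

The third concerns efficiency. Bauer and Otto~\cite{BO84} showed that the
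reductions of a given finite convergent system can be arbitrarily long compared
with the complexity of its word problem. We obtain such a gap for all finite
convergent presentations of a monoid at once.

\subsection*{Organisation and main results of the article}

\subsubsection*{Aspherical presentations of machines}

Section~\ref{S:Prelim} fixes terminology and introduces presentations that behave
as machines with two stacks. In Section~\ref{S:Family} we associate such a
presentation $P_T$, of a monoid $M_T$, with every Turing machine $T$. The machine
$P_T$ carries a \emph{label} $a^ib^j$ next to its state and simulates $T$ on the
input $\min(i,j)$. After each step of the simulation it deletes the surplus
letters of the label. Whatever $T$ does, $P_T$ is \emph{aspherical}: the empty
set is a homotopy basis for it.

\subsubsection*{Finite convergence}

Section~\ref{S:Main} contains the main results. If we lengthen one block of a
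label, the surplus is deleted as soon as the simulation advances. A regular set
of normal forms can be pumped, so for large labels it must represent a
computation by one of its last configurations. This is our rigidity theorem,
Theorem~\ref{T:Rigid}. Conversely, finitely many divergent inputs are harmless:
with more generators, the simulation can be run backwards on short labels and
forwards on all others.

\begin{quote}
\textbf{Theorem~\ref{T:Main}.}
\emph{The presentation $P_T$ has no critical branching and is confluent and
aspherical. Its word problem is decidable in linear time and its Dehn function
is at most cubic. The monoid $M_T$ has a finite convergent presentation if, and
only if, it has a rational cross-section, if, and only if, $T$ halts on all but
finitely many inputs.}
\end{quote}

Hence finite convergence is $\Sigma^0_3$-complete, both on this family and on all
finite presentations (Corollary~\ref{C:Sigma}). When $T$ always halts, rigidity
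bounds the cost of normalisation from below.

\begin{quote}
\textbf{Theorem~\ref{T:Gap}.}
\emph{For every computable function $f$ there is a machine $T$ such that $P_T$ is
convergent, while in every finite convergent presentation of $M_T$, for all large
$n$, some word of length at most $n$ needs at least $f(n)$ steps to reach its
normal form, under any strategy.}
\end{quote}

In particular, one of these monoids has a finite convergent presentation,
although Knuth--Bendix completion fails for every generating set and every
simplification order (Corollary~\ref{C:KB}).

Three of our tools are classical. The use of regular languages to exclude all
convergent presentations of a monoid follows Kobayashi~\cite{Kob95}. We make a
machine reversible by recording its history, as Bennett does~\cite{Ben73}. Making
a machine halt from every configuration goes back to Davis~\cite{Dav56}.

\subsection*{Outlook}

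\subsubsection*{Groups}
Our proof depends on a machine that deletes letters and has states that never
cancel. It gives no information on the degree of finite convergence for groups
with a finite classifying space.

\subsubsection*{Embeddings}
A question going back to Bauer~\cite{Bau81} asks whether every finitely generated
monoid with decidable word problem \emph{embeds} in a monoid with a finite
convergent presentation. We do not settle it. Rigidity gives no obstruction,
because pumping a normal form of a larger monoid may lead outside the submonoid.

\section{Preliminaries on string rewriting}
\label{S:Prelim}

We first recall the notions of rewriting that we need, referring
to~\cite{BO93,ABGMMM} for details. We then describe the class of presentations in
which our constructions take place.

\subsection{Presentations}

\subsubsection{Convergence}
A \emph{presentation} $P$, or $2$-polygraph with one $0$-cell, consists of a set
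$P_1$ of generators and a set of rules $l\dfl r$ with $l,r\in P_1^*$. A
\emph{rewriting step} replaces a factor $l$ of a word by $r$. A \emph{reduction}
is a sequence of steps, and a \emph{zig-zag} is a sequence of steps and reversed
steps. Words joined by a zig-zag are \emph{equivalent}, and their classes form
the presented monoid. The \emph{Dehn function} maps $n$ to the largest length of
a shortest zig-zag between equivalent words of length at most $n$.

A presentation is \emph{convergent} if it is terminating and confluent. By
Newman's lemma and the critical branching lemma, a terminating presentation is
confluent if, and only if, its critical branchings are confluent. When we say
that a monoid has a finite convergent presentation, any finite generating set is
allowed.

\subsubsection{Asphericity}
The $2$-cells of the free $(2,1)$-category $P^\top$ are the zig-zags, taken modulo
cancellation of a step with its reverse and exchange of steps on disjoint
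factors. We call $P$ \emph{aspherical} if any two parallel $2$-cells of $P^\top$
are equal. Then $P$, with no generators above dimension $2$, is already a
polygraphic resolution in the sense of~\cite{GM12}. A monoid with a finite
aspherical presentation therefore has finite derivation type in every dimension,
and is of type $\mathrm{FP}_\infty$~\cite{GM12}.

\subsubsection{Rational cross-sections}
A \emph{rational cross-section} of a monoid $M$ consists of a finite alphabet $Y$,
a morphism $Y^*\to M$, and a regular language $L\subseteq Y^*$ that is mapped
bijectively onto $M$. The irreducible words of a finite convergent presentation
avoid finitely many factors, so they form a rational cross-section.

\subsection{Stack presentations}

\subsubsection{Configurations}
Let $Z$ be a finite alphabet and $S$ a finite set of \emph{states}. Take two
disjoint copies $Z_l$ and $Z_r$ of $Z$. A \emph{configuration} is a word
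$uqv\in Z_l^*SZ_r^*$. We regard $u$ and $v$ as stacks whose tops are next to $q$.
The position of a letter determines the copy to which it belongs, so we omit this
from the notation.

A \emph{stack presentation} has generators $Z_l\sqcup S\sqcup Z_r$ and finitely
many rules, both sides of which are configurations. It is \emph{deterministic} if
at most one rule applies to each configuration. The maximal reduction from a
configuration is then called its \emph{run}. A configuration to which no rule
applies is \emph{blocked}.

\subsubsection{Zones}
Every word in the generators factors uniquely as
\begin{equation}
\label{E:Zones}
w_0\,c_1\,w_1\cdots c_r\,w_r,
\end{equation}
where the $c_i$ are the maximal factors that are configurations. These factors do
not overlap, since $Z_l$ and $Z_r$ are disjoint. We call them the \emph{zones} of
the word, and we call $(w_0,\dots,w_r)$ its \emph{frame}.

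\begin{lem}
\label{L:Stack}
Let $P$ be a stack presentation.
\begin{enumerate}[\bf i)]
\item Two words are equivalent if, and only if, they have the same frame and their
corresponding zones are equivalent.
\item If $P$ is deterministic, then it has no critical branching and is confluent.
Two configurations are equivalent if, and only if, their runs meet.
\item If moreover no run repeats a configuration, then $P$ is aspherical.
\end{enumerate}
\end{lem}

\begin{proof}
A step replaces one zone in~\eqref{E:Zones} by another configuration. The letter
before that zone is not in $Z_l$ and the letter after it is not in $Z_r$, so the
new configuration is again a zone. The frame and the other zones are unchanged.
This proves \textbf{i)}. If $P$ is deterministic, distinct steps from a word act
on distinct zones and commute, which gives \textbf{ii)}.

For \textbf{iii)}, consider the graph of configurations and steps. Each vertex
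has at most one outgoing edge, so any undirected circuit would be a directed one.
The graph is therefore a forest. By exchange, a zig-zag is determined in $P^\top$
by the zig-zags it induces on the zones. By cancellation, each of these equals
the unique reduced path between its endpoints.
\end{proof}

\section{Aspherical presentations of machines}
\label{S:Family}

In this section we construct $P_T$ in two stages. We first describe a reversible
controller that has access to a parameter $m$. We then store $m$ in a label, and
solve the word problem of the resulting presentation.

Throughout, $T$ is a deterministic Turing machine with one tape, infinite to the
right. It moves left or right at each step and never leaves the tape. On input
$m\geq 0$ it starts on the blank first cell, which is followed by $1^m$. We write
$t(m)\in\mathbb{N}\cup\{\infty\}$ for the number of moves it makes. Implied
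constants may depend on $T$.

\subsection{Controllers}

\subsubsection{Steps with a parameter}
A \emph{controller} has a finite alphabet $X$ containing a letter $1$, a finite
set of states $K=\Kr\sqcup\Kl$, and a partial map
$\delta:K\times X\rightharpoonup X^*\times K$. Some states of $\Kr$ are designated
as \emph{reading states}, and these can be entered only from states of $\Kr$.

For $m\geq0$ and $\delta(k,x)=(w,k')$, we define steps on triples by
\begin{align*}
(u,\,k,\,xv)&\;\leadsto_m\;(uw1^{e},\,k',\,v) &&\text{if } k\in\Kr,\\
(ux,\,k,\,v)&\;\leadsto_m\;(u,\,k',\,wv) &&\text{if } k\in\Kl,
\end{align*}
where $e=m$ if $k'$ is a reading state and $e=0$ otherwise. The words $u$ and $v$
may contain letters outside $X$, on which $\delta$ is undefined.

\subsubsection{Reversibility}
\label{SSS:Rev}
A controller is \emph{reversible} if, for its transitions $\delta(k,x)=(w,k')$,
\begin{enumerate}[\bf i)]
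\item $|w|\geq2$,
\item $k'$ determines $|w|$ and whether $k$ lies in $\Kr$ or in $\Kl$,
\item $(w,k')$ determines $(k,x)$.
\end{enumerate}
Each step then increases $|u|+|v|$. For fixed $m$, a triple has at most one
predecessor. Whether it has one depends only on its state and on the top $m+\ell$
letters of its stacks, where $\ell$ is the largest value of $|w|$.

\begin{lem}
\label{L:Controller}
From $T$ one can compute a reversible controller and a triple $\tau_0$ such that,
for every $m\geq0$,
\begin{enumerate}[\bf i)]
\item if $t(m)<\infty$, then no triple starts an infinite $\leadsto_m$-sequence,
\item the maximal $\leadsto_m$-sequence from $\tau_0$ has at least $t(m)$ steps.
\end{enumerate}
\end{lem}

\begin{proof}
We first ignore reversibility. The letters are two end markers $\triangleright$
and $\triangleleft$, an inert letter $*$, and \emph{cells}. A cell holds a tape
symbol of $T$, possibly a state of $T$, and possibly a mark. The letter $1$ is the
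cell that holds only the symbol $1$.

Each transition moves a letter from one stack to the other, and changes it only
as stated below. The controller turns round after moving $\triangleleft$ in a
state of $\Kr$, and after moving $\triangleright$ in a state of $\Kl$. Its steps
thus form alternating rightward and leftward \emph{sweeps}. Some rightward sweeps
are \emph{restarts}.

\begin{itemize}
\item When a restart first meets $\triangleright$, it pushes $\triangleright$
followed by a new blank cell holding the initial state of $T$, and enters a
reading state for one step. This inserts $1^m$. The restart replaces every later
cell by a blank with no state and no mark.
\item Any other sweep examines the first cell it meets that holds a state of $T$.
If $T$ has no move there, then $\delta$ is undefined. If $T$ moves in the
direction of the sweep, the controller performs that move and carries the new
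state to the next cell. It drops this state if the sweep ends first.
\item A rightward sweep that is not a restart also marks the first unmarked cell.
If it finds none, then the next rightward sweep is a restart.
\end{itemize}
Let $\tau_0=(\varepsilon,k_0,{\triangleright}{\triangleleft})$, where $k_0$ begins
a restart. From $\tau_0$, every restart begins a faithful simulation of $T$ on
input $m$, and the controller stops only when a simulation halts. This gives
\textbf{ii)}.

For \textbf{i)}, suppose there is an infinite sequence of steps. A sweep only pops
from one stack and pushes on the other, so it is finite. After finitely many
sweeps, the controller therefore travels between fixed occurrences of
$\triangleright$ and $\triangleleft$ with no end marker between them. The number
$N$ of cells between these markers changes only at a restart. The marks force
infinitely many restarts, and each restart increases $N$. After a restart there
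are at least $N$ pairs of sweeps before the next one. As long as the head of $T$
stays within the $N$ cells, each pair simulates at least one move or detects that
$T$ has halted. Once $N>t(m)+1$, the controller stops, which is a contradiction.

To obtain reversibility, enlarge the states so that they remember the direction
of the last transition and the length of the word it pushed. Add a \emph{record}
letter $[s,y]$ for each enlarged state $s$ and each old letter $y$. Records are
treated like $*$, so they are moved unchanged. To the word pushed by each
transition, append $[s,y]$, where $s$ is the source state and $y$ is the popped
letter, or $y=*$ if the popped letter is a record. The pushed word now determines
the source state. It also determines the popped letter, which is either named in
the new record or copied just before it. Records are inert and are pushed behind
the sweep, so the arguments above are unaffected.
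\end{proof}

\subsection{The presentation $P_T$}

\subsubsection{Labels and passes}
Fix the controller of Lemma~\ref{L:Controller}, and let
\[
Z=X\sqcup\{\,\lb\,,\;\rb\,,\;a,\;\bar a,\;b,\;\bar b\,\}.
\]
The states of $P_T$ are the elements of $K$, called \emph{resting states}, together
with auxiliary states. The machine keeps a word $\lb z\rb$ beside or around its
state, where the \emph{label} $z$ is a word in $a,\bar a,b,\bar b$. A word is
\emph{sorted} if it lies in $a^*\bar a^*b^*\bar b^*$.

A \emph{pass} moves the state from just outside one bracket to just outside the
other, one letter at a time, and may change or delete the letters of the label as
it goes. The state remembers the last letter read. The pass is blocked unless it
meets only label letters, in an order consistent with being sorted, followed by
the expected bracket.

For a triple $(u,k,v)$ and $m\geq 0$, the \emph{balanced configuration with
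parameter $m$} is
\[
(u,k,v)_m=
\begin{cases}
u\,\lb a^mb^m\rb\,k\,v & \text{if } k\in\Kr,\\
u\,k\,\lb a^mb^m\rb\,v & \text{if } k\in\Kl.
\end{cases}
\]
The state thus rests next to the stack from which the controller will pop.

\subsubsection{Cycles}
From a resting state $k$, the machine performs the following \emph{cycle}.

\begin{enumerate}[\bf i)]
\item \emph{Transfer.} Pop a letter $x$, from the right if $k\in\Kr$ and from the
left if $k\in\Kl$. This rule exists only when $\delta(k,x)=(w,k')$ is defined. Pass
to the other side of the label and push $w$ on the stack on that side. If the
state is now on the right of the label, pass back to the left. The passes of this
phase are also blocked by barred letters.
\item \emph{Test.} Pass to the right, noting whether both $a$ and $b$ occur. If
they do, go to Match. Otherwise go to Trim.
\item \emph{Match.} Pass to the left, barring the first $b$ and the first $a$ that
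are met. Then push one letter $1$ on the left stack if $k'$ is a reading state. Go
to Test.
\item \emph{Trim.} Pass to the left, deleting the unbarred letters and removing the
bars from the others. If $k'\in\Kr$, pass to the right once more. Enter the resting
state $k'$.
\end{enumerate}

An auxiliary state stores the current transition, the place in this program, the
last letter read and finitely many flags. Each instruction reads at most one stack
letter and writes boundedly many. The program therefore defines a finite
deterministic stack presentation $P_T$, computable from $T$. We write $M_T$ for the
monoid it presents.

A run may start anywhere in a cycle, with arbitrary stacks. An \emph{arrival} of a
run is a configuration with a resting state that is reached after at least one
step.

\begin{lem}
\label{L:Cycle}
The presentation $P_T$ has the following properties.
\begin{enumerate}[\bf i)]
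\item From a configuration of length $n$, the run reaches its first arrival or is
blocked within $O(n^2)$ steps. The configuration reached has length at most
$2n+O(1)$ and can be computed in time $O(n)$.
\item Every arrival of a run, except possibly the first, is balanced.
\item If $\tau\leadsto_m\tau'$, then the first arrival from $\tau_m$ is $\tau'_m$.
If $\tau$ has no successor, then $\tau_m$ is blocked.
\end{enumerate}
\end{lem}

Here and below, $\tau_m$ denotes the balanced configuration of a triple $\tau$, and
time is measured on a multitape Turing machine.

\begin{proof}
Suppose that a Test starts on the sorted label $a^i\bar a^{i'}b^j\bar b^{j'}$, and
put $h=\min(i,j)$. Match preserves sortedness, so the machine performs $h$ Matches
and then trims the label to
\begin{equation}
\label{E:Loop}
a^{i'+h}\,b^{j'+h}.
\end{equation}
Meanwhile it pushes $1^h$ if $k'$ is a reading state, and nothing otherwise.

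From any configuration, a bounded number of passes leads to an arrival, a blocked
configuration, or the start of a Test. No pass lengthens the label. Together
with~\eqref{E:Loop}, this proves \textbf{i)}.

In a complete cycle, Transfer checks that the label has the form $a^ib^j$. So
$i'=j'=0$ in~\eqref{E:Loop}, and the cycle ends in a balanced configuration with
parameter $\min(i,j)$. This proves \textbf{ii)}. The case $i=j=m$, together with the
condition on the first rule of Transfer, gives \textbf{iii)}.
\end{proof}

\subsection{The word problem and coherence}

\subsubsection{Roots}
The \emph{predecessor} of a balanced configuration $\tau'_m$ is the configuration
$\tau_m$ with $\tau\leadsto_m\tau'$, when it exists. By~\ref{SSS:Rev} it is unique
and shorter than $\tau'_m$.

For a configuration $c$, we define $\rt(c)$ as follows. Follow the run of $c$ until
its second arrival, or until it is blocked if that happens first. If the
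configuration reached is balanced, replace it by its predecessor for as long as one
exists. The result is $\rt(c)$. In particular, the root of a balanced configuration
is its earliest iterated predecessor, and has the same parameter.

\begin{prop}
\label{P:Easy}
Two configurations of $P_T$ are equivalent if, and only if, they have the same root.
The presentation $P_T$ has no critical branching and is confluent and aspherical.
Its word problem is decidable in linear time, and its Dehn function is $O(n^3)$.
\end{prop}

\begin{proof}
Each configuration is equivalent to its root. For the first claim, it thus suffices
to show that $\rt(c)=\rt(c')$ for every step $c\dfl c'$. If the state of $c'$ is not
resting, or if the run of $c'$ has no arrival, then both constructions stop following
the run at the same configuration. Otherwise, let $d$ be the first arrival from $c'$.
It is the second arrival from $c$, so it is balanced. The construction for $c$ stops
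at $d$. By Lemma~\ref{L:Cycle}, the construction for $c'$ stops at $d$ or at a
balanced configuration whose predecessor is $d$. The roots agree in both cases.

Let $|c|=n$. The first stage of the construction takes time $O(n)$, stands for
$O(n^2)$ rewriting steps, and yields a configuration of length $O(n)$. In the second
stage we keep the label and the two stacks of the triple on separate tapes. Passing
to a predecessor then takes time proportional to the decrease in length, and the
final, unsuccessful attempt takes time $O(n)$. Hence $\rt(c)$ is computable in linear
time. The second stage undoes $O(n)$ cycles of $O(n^2)$ steps each, so a zig-zag of
length $O(n^3)$ joins $c$ to its root. Lemma~\ref{L:Stack}~\textbf{i)} extends both
bounds to arbitrary words.

Finally, a run that repeated a configuration would be infinite and eventually
periodic. By Lemma~\ref{L:Cycle}, an infinite run has infinitely many arrivals, and
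their lengths increase from the second one on. So no run repeats a configuration,
and Lemma~\ref{L:Stack} gives the remaining claims.
\end{proof}

\subsubsection{Remark}
In the terminology of~\cite{CGMS22}, the empty cellular extension is a confluence
filler and a Church--Rosser filler for $P_T$. Of the hypotheses of Squier's theorem,
only termination can fail. We now decide when a change of presentation can restore it.

\section{Finite convergence}
\label{S:Main}

We first show that the normal forms of $M_T$ are constrained in the same way over
every generating set. We then construct finite convergent presentations when $T$
diverges on only finitely many inputs, and deduce the main results.

\subsection{Rigidity of normal forms}

\begin{lem}[Lengthening lemma]
\label{L:Pump}
Suppose that the run of a configuration $c$ has a second arrival, with parameter
$m\geq8$. Then $c=c'y^jc''$ for a stack letter $y$ and an integer $j\geq m/4$, such
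that the words $c'y^{j+i}c''$, for $i\geq0$, represent only finitely many elements of
$M_T$.
\end{lem}

\begin{proof}
We first find the block $y^j$. Suppose that $c$ is in the middle of a pass. The part
of the label ahead of the state is sorted, because this pass succeeds. The part
behind the state is not altered by the rest of the pass, and it is read by the next
pass. That pass exists and succeeds, because a complete cycle is still to come. So
this part is sorted too. If $c$ is between passes, the whole label is sorted. In
either case the label consists of at most eight blocks of equal generators. Its
length is at least $2m$, since passes never lengthen it. Choose a block $y^j$ with
$j\geq m/4\geq2$, and let $c_i$ be obtained from $c$ by lengthening this block by $i$.

We claim that the run of $c_i$ also has two arrivals. The current pass, if there is
one, succeeds on $c_i$ and ends in the same state as it does on $c$. Let $z_i$ and $z$
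be the labels at that point in the two runs. Either the block has been deleted and
$z_i=z$, or $z_i$ is obtained from $z$ by repeating one of its letters. For a Match
this uses $j\geq 2$, as Match bars at most one letter of the block. Hence $z_i$ is
sorted and contains the same letters as $z$.

From here on the label stays sorted, so there are only two ways to be blocked.
\begin{enumerate}[\bf i)]
\item A pass of Transfer may meet a barred letter. This cannot happen after a complete
Trim. If no complete Trim has occurred, the label is still $z_i$, and the run of $c$
makes the same pass successfully on $z$.
\item The controller may have no transition. Up to the first arrival, the runs of $c$
and $c_i$ use the same transition. Outside the label, their first arrivals can differ
only in the number of letters $1$ pushed on the left, and only when the new state is a
reading state. Such a state pops from the right. So the second cycle also uses the
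same transition in both runs.
\end{enumerate}
Neither case occurs before the second arrival, which proves the claim.

Suppose that $y$ is $a$ or $\bar a$; the other case is symmetric. The label of $c_i$
contains at most $|c|$ letters $b$ or $\bar b$. Each of the two cycles therefore
performs at most $|c|+2$ Matches, and the balanced label at the second arrival has
length at most $2|c|$. The length of this arrival is thus bounded independently of
$i$. So the $c_i$ are equivalent to finitely many words.
\end{proof}

Let $I_m$ be the balanced configuration with parameter $m$ of the initial triple
$\tau_0$ of Lemma~\ref{L:Controller}. Its length is $2m+5$.

\begin{thm}[Rigidity]
\label{T:Rigid}
Let $L\subseteq Y^*$ be a rational cross-section of $M_T$, and let $w_m\in L$
represent the class of $I_m$. There is a constant $C$ such that
\[
t(m)\leq C\,(|w_m|+1)
\]
for all sufficiently large $m$. In particular, $T$ halts on all sufficiently large
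inputs.
\end{thm}

\begin{proof}
Lift the morphism $Y^*\to M_T$ to a morphism $\varphi$ from $Y^*$ to the free monoid
on the generators of $P_T$. Let $\lambda\geq1$ bound the lengths of the images of
letters, and let $L$ be accepted by a deterministic automaton with $N$ states. Let
$m\geq4\lambda(N+2)$. By Lemma~\ref{L:Stack}, the word $c=\varphi(w_m)$ is a
configuration whose run meets that of $I_m$.

Suppose that the run of $c$ has a second arrival. This arrival is balanced and has the
same root as $I_m$, so its parameter is $m$. Lemma~\ref{L:Pump} gives a block $y^j$ of
$c$ with $j\geq\lambda(N+2)$. There are $N+1$ prefixes of $w_m$ whose images end at
distinct positions in this block, and two of them lead to the same state of the
automaton. Hence $w_m=w'sw''$, where $w's^nw''\in L$ for all $n$ and $\varphi(s)$ is a
nonempty factor of the block. For $n\geq1$, these infinitely many words of $L$
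represent finitely many elements, by Lemma~\ref{L:Pump}. This contradicts the
injectivity of $L\to M_T$.

So the run of $c$ has at most one arrival. By Lemma~\ref{L:Cycle}~\textbf{i)}, it ends
in a blocked configuration of length at most $4|c|+O(1)$. The run of $I_m$ ends in the
same configuration. By Lemmas~\ref{L:Controller} and~\ref{L:Cycle}, that run consists
of at least $t(m)$ complete cycles, each of which increases the length. Therefore
$t(m)\leq4\lambda|w_m|+O(1)$.
\end{proof}

\subsection{Reversing finitely many simulations}

To prove the converse, we run the cycles backwards on short labels. We cannot just
reverse some rules of $P_T$, because the same rules serve labels of every length.
Instead we let the state remember the nearby letters. After one pass over a short
label it has seen the whole label, and it can then refuse to advance.

\begin{prop}
\label{P:Buffer}
If $T$ halts on all but finitely many inputs, then $M_T$ has a finite convergent
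presentation.
\end{prop}

\begin{proof}
Choose $m_0$ such that $t(m)<\infty$ for all $m>m_0$. Call a configuration
\emph{small} if it is balanced with parameter at most $m_0$; its stacks may be
arbitrarily long. Choose $D$ larger than $3m_0+2+\ell$ and larger than the length of
every left-hand side of $P_T$.

The \emph{window} of a configuration is its largest factor that contains the state and
has at most $D$ letters on each side of it. By the choice of $D$, a configuration is
blocked if, and only if, its window is. The same holds for being small, and for being
small and having a predecessor.

We define a stack presentation $Q$ on the alphabet $Z$. It has a state $[c]$ for each
configuration $c=uqv$ of $P_T$ with $|u|,|v|\leq D$. For an arbitrary configuration
$c=u'dv'$ with window $d$, put $\pk{c}=u'[d]v'$. The rules of $Q$ are
\begin{align*}
(\alpha)\quad & x\,[uqv]\dfl[xuqv] && \text{for } x\in Z_l \text{ and } |u|<D,\\
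 & [uqv]\,x\dfl[uqvx] && \text{for } x\in Z_r \text{ and } |v|<D,\\
(\beta)\quad & [c]\dfl\pk{c'} && \text{if $c\dfl c'$ in $P_T$ and $c$ is not small},\\
(\gamma)\quad & [c]\dfl\pk{c^-} && \text{if $c$ is small and has a predecessor $c^-$}.
\end{align*}
This presentation is finite. Replacing each $[c]$ by $c$ defines a morphism $\pi$ of
free monoids, which preserves frames and sends zones to zones. It sends the two sides
of each rule to equivalent words, so it induces a surjection onto $M_T$.

We show that $Q$ terminates, and that distinct irreducible words have distinct images
in $M_T$. Two words with the same image then reduce to the same irreducible word. This
implies both that $Q$ is confluent and that it presents $M_T$.

\medskip
\emph{Termination.} It suffices to consider a single zone. The rules $(\alpha)$ shorten
a word and preserve its image under $\pi$, so an infinite reduction contains infinitely
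many steps of type $(\beta)$ or $(\gamma)$.

Once the state is $[c]$ with $c$ small, no step $(\beta)$ applies, and steps $(\alpha)$
and $(\gamma)$ preserve this property of the state. Each step $(\gamma)$ shortens the
image under $\pi$. The reduction is therefore finite from that point on. It follows
that an infinite reduction never has such a state, and in particular uses no step
$(\gamma)$.

The image of an infinite reduction is thus an infinite run of $P_T$. From the second
on, its arrivals are balanced with a fixed parameter $m$, and they form an infinite
$\leadsto_m$-sequence. Lemma~\ref{L:Controller} gives $m\leq m_0$. Consider the last
pass before the second arrival. It pushes the $2m+2$ letters of $\lb a^mb^m\rb$
successively on one stack, and they stay within distance $2m+2<D$ of the state until
the arrival. A letter written by a step $(\beta)$ is placed in the state of $Q$, and
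stays there, as long as its distance is at most $D$. So at the second arrival the state
of $Q$ contains the whole label and both brackets. It has the form $[c]$ with $c$
small, which is a contradiction.

\medskip
\emph{Irreducible words.} No rule $(\alpha)$ applies to an irreducible zone, so the
zone equals $\pk{c}$, where $c$ is its image under $\pi$. As neither $(\beta)$ nor
$(\gamma)$ applies, $c$ is of one of the following kinds:
\begin{enumerate}[\bf i)]
\item small and without a predecessor,
\item blocked and not small.
\end{enumerate}
A configuration of the first kind is its own root. The root of a configuration of the
second kind is either that configuration itself or a balanced configuration with
parameter greater than $m_0$, so it is not small. By Proposition~\ref{P:Easy}, a
configuration of the first kind is therefore equivalent to no other configuration of
either kind. Distinct configurations of the second kind are inequivalent because $P_T$
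is confluent. By Lemma~\ref{L:Stack}~\textbf{i)}, an irreducible word of $Q$ is
determined by its image in $M_T$.
\end{proof}

\subsection{The degree of finite convergence}

\begin{thm}
\label{T:Main}
From a Turing machine $T$ one can compute a finite presentation $P_T$ that has no
critical branching, is confluent and aspherical, and has a linear-time word problem
and an at most cubic Dehn function. For the monoid $M_T$ that it presents, the
following are equivalent:
\begin{enumerate}[\bf i)]
\item $M_T$ has a finite convergent presentation,
\item $M_T$ has a rational cross-section,
\item $T$ halts on all but finitely many inputs.
\end{enumerate}
\end{thm}

\begin{proof}
The properties of $P_T$ are given by Proposition~\ref{P:Easy}. Taking irreducible words
shows that \textbf{i)} implies \textbf{ii)}. Theorem~\ref{T:Rigid} shows that
\textbf{ii)} implies \textbf{iii)}, and Proposition~\ref{P:Buffer} shows that
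\textbf{iii)} implies \textbf{i)}.
\end{proof}

A set is $\Sigma^0_3$ if it is defined by a formula $\exists\forall\exists$ with a
decidable matrix, and $\Pi^0_3$ if its complement is $\Sigma^0_3$. We use the standard
fact that the set of Turing machines that halt on all but finitely many inputs is
$\Sigma^0_3$-complete under many-one reductions~\cite[Chapter~IV]{Soa87}.

\begin{cor}
\label{C:Sigma}
The set of finite presentations whose monoid has a finite convergent presentation is
$\Sigma^0_3$-complete. The problem remains $\Sigma^0_3$-complete on the family $(P_T)_T$.
\end{cor}

\begin{proof}
Hardness follows from Theorem~\ref{T:Main}. For the upper bound, call the following
finite data a certificate for a finite presentation $P$: a finite presentation $Q$; maps
from the generators of each presentation to words of the other; zig-zags showing that
these maps induce mutually inverse morphisms; and reductions joining the critical
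branchings of $Q$. Being a certificate is decidable. By K\"onig's lemma, $Q$ terminates
if, and only if, for every word $w$ there is an $n$ such that no reduction of length $n$
starts at $w$. The monoid of $P$ has a finite convergent presentation exactly when there
is a certificate whose $Q$ terminates. This is a $\Sigma^0_3$ condition.
\end{proof}

\subsubsection{Remarks}
Consider any conjunction of a $\Pi^0_3$ property of presentations with conditions that
hold for all $P_T$. The latter may include finite derivation type in every dimension,
type $\mathrm{FP}_\infty$, and the bounds of Theorem~\ref{T:Main}. No such conjunction
characterises finite convergence, since a $\Sigma^0_3$-complete set is not $\Pi^0_3$.

Theorem~\ref{T:Main} also shows that every property of monoids that follows from finite
convergence and implies the existence of a rational cross-section is $\Sigma^0_3$-hard.

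\subsection{The cost of convergent presentations}

\begin{thm}
\label{T:Gap}
For every computable function $f:\mathbb{N}\to\mathbb{N}$ there is a machine $T$ such that
$P_T$ is convergent and the following holds. In every finite convergent presentation of
$M_T$, for all sufficiently large $n$, there is a word of length at most $n$ all of whose
reductions to normal form have at least $f(n)$ steps.
\end{thm}

\begin{proof}
We may assume that $f$ is nondecreasing. Choose a machine $T$ that halts on every input
and satisfies
\[
t(m)\geq m\,\bigl(f(m^2)+m\bigr).
\]
By Lemmas~\ref{L:Controller} and~\ref{L:Cycle}, $P_T$ has no infinite run. It is therefore
terminating, and hence convergent.

Let $Q$ be any finite convergent presentation of $M_T$. Translating $I_m$ letter by letter
gives a word $v_m$ in the generators of $Q$. Let $w_m$ be its normal form. Choose
$C\geq1$ so large that $|v_m|\leq Cm$ for $m\geq1$, that each rule of $Q$ adds at most $C$
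letters, and that Theorem~\ref{T:Rigid} holds with this constant. For large $m$, the length
of every reduction from $v_m$ to $w_m$ is at least
\[
\frac{|w_m|-|v_m|}{C}\;\geq\;\frac{t(m)}{C^2}-1-m\;\geq\;f(m^2).
\]
Take $m=\lceil\sqrt n\,\rceil$. For large $n$ we have $|v_m|\leq n$ and $f(m^2)\geq f(n)$.
\end{proof}

A presentation is \emph{non-self-embedding} if no nonempty reduction leads from a word $w$
to a word containing $w$ as a scattered subword. This holds whenever the rules decrease a
simplification order. In particular it holds when they decrease a well-order compatible with
concatenation.

\begin{cor}
\label{C:KB}
Let $E$ be a recursively enumerable set of finite terminating presentations. There is a
machine $T$ such that $P_T$ is convergent, but no finite convergent presentation of $M_T$
belongs to $E$ or is non-self-embedding.
\end{cor}

\begin{proof}
For a finite presentation $Q$, consider the reductions that start at words of length at most
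$n$ and in which no word is a scattered subword of a later one. They form a finitely
branching forest with finitely many roots. By Higman's lemma~\cite{Hig52}, every infinite
sequence of words over a finite alphabet contains a word that is a scattered subword of a
later one. The forest is therefore finite, and its height $s(Q,n)$ is computable from $Q$ and
$n$. If $Q$ is non-self-embedding, then $s(Q,n)$ bounds all reductions from words of length at
most $n$. For $Q\in E$, the maximal length $d(Q,n)$ of such reductions is computable by
exhaustive search.

Fix enumerations of all finite presentations and of $E$. Let $f(n)$ exceed $s(Q,n)$ for the
first $n$ finite presentations, and exceed $d(Q,n)$ for the members of $E$ listed within $n$
steps. We can take $f$ computable. The machine given by Theorem~\ref{T:Gap} for this $f$ has
the required property.
\end{proof}

\subsubsection{Remark}
One may take for $E$ the presentations whose termination is provable in a fixed sound,
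recursively axiomatised system, such as the logic of a proof assistant. The resulting monoid
has a finite convergent presentation, an explicit finite resolution and a linear-time word
problem. Yet that system proves the termination of none of its finite convergent presentations.

\end{document}
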